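# A short proof of the Moreira–Silva theorem on recurrent compact sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moreira and Silva proved that a horseshoe with a sharp splitting and upper stable dimension greater than 1 acquires a recurrent compact set after a $C^\infty$-small perturbation. We give a short proof that needs no Marstrand-type theorem. Its core consists of Chernoff's inequality and a pigeonhole argument on the maximal multiplicity of overlaps. The same proof works for a central bundle of any dimension.

## 1. Introduction

### Setting

Let $f$ be a $C^1$ diffeomorphism of a manifold $M$. A *horseshoe* is an infinite, locally maximal hyperbolic set $\Lambda$ on which $f$ is conjugate to a transitive subshift of finite type. We assume that there is a continuous invariant splitting $T_\Lambda M=E^{ss}\oplus E^c\oplus E^u$ into nonzero bundles such that, in an adapted metric and at every point,
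$$
\|Df|E^{ss}\|\,\|(Df|E^c)^{-1}\|\le\kappa_0,\qquad \|Df|E^c\|\le\kappa_0,\qquad \|(Df|E^u)^{-1}\|\le\kappa_0, \tag{1}
$$
where $\kappa_0<1$. We may take the three bundles to be orthogonal. Put $c=\dim E^c$. The splitting is *sharp* if $c=1$.

We recall the framework of [MS]. Fix a fine Markov partition, and thicken its pieces to disjoint compact *boxes* whose interiors cover $\Lambda$. For $g$ that is $C^1$-close to $f$, the points whose forward orbit follows a given admissible sequence of boxes form a local stable manifold of the continuation $\Lambda_g$. Let $W$ be the union of these manifolds. It is compact, and it is partitioned into local strong stable leaves, which we call *plaques*. The map $g$ sends plaques into plaques, and plaques depend continuously, in the $C^1$ topology, on the point and on $g$ (see [HPS]).

In each box fix a *wall*: a submanifold of dimension $c+\dim E^u$ that every plaque of the box crosses once, transversally. Let $H$ be the intersection of $W$ with the walls, and let $\Pi:W\to H$ be the projection along plaques. The *renormalization operators* are the inverse branches of the maps $\Pi\circ g^n:H\to H$, one for each itinerary of length $n\ge1$. Each is defined at the points that are interior, within their stable leaf, to the range of the branch. A compact set $K\subset H$ is **recurrent** if every point of $K$ is sent into the interior of $K$, relative to $H$, by some renormalization operator.

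For an admissible word $\theta$ of length $n$, let $[\theta]\subset\Lambda$ be its cylinder, and put
$$D_s(\theta)=\sup_{q\in[\theta]}\operatorname{diam}f^n(W^s_{\rm loc}(q)).$$
The *upper stable dimension* is $\bar d_s(\Lambda)=\lim d_n$, where $\sum_{|\theta|=n}D_s(\theta)^{d_n}=1$.

### Results

**Theorem 1** (the Main Theorem of [MS]). *Let $f$ be $C^\infty$, and let $\Lambda$ be a horseshoe with a sharp splitting and $\bar d_s(\Lambda)>1$. Then there are diffeomorphisms $g$, arbitrarily $C^\infty$-close to $f$, for which $\Lambda_g$ has a nonempty recurrent compact set.*

We prove a more general statement. Write $J_n(q)=|\det Df^n|E^c(q)|$.

**Theorem 2.** *Let $f$ be $C^1$, and let $\Lambda$ be a horseshoe satisfying (1), with any $c\ge1$. Suppose that $\log J_1$ has positive topological pressure, that is,*
$$
\limsup_{n\to\infty}\frac1n\log\sum_{|\theta|=n}\max_{[\theta]}J_n>0. \tag{2}
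$$
*Then for every $\ell\ge1$ there are $C^\infty$ diffeomorphisms $h$, arbitrarily $C^\ell$-close to the identity and supported in arbitrarily small neighbourhoods of one point, such that $g=h\circ f$ has a nonempty recurrent compact set.*

*Theorem 2 implies Theorem 1.* The numbers $D_s(\theta)$ are uniformly exponentially small in $n$. Hence $\bar d_s>1$ implies that $\sum_{|\theta|=n}D_s(\theta)$ grows exponentially. When $c=1$, the norm of $Df$ on $E^{ss}\oplus E^c$ is $J_1$. Local stable manifolds shrink uniformly under iteration, so the chain rule and uniform continuity give $D_s(\theta)\le e^{o(n)}\max_{[\theta]}J_n$. Thus (2) holds. Since $\ell$ is arbitrary, Theorem 1 follows. ∎

Recurrent compact sets persist under perturbation and produce blenders; see [MS, §4] and [ACW, §7.1]. We neither use nor reprove these consequences.

### Previous work and what is new

Recurrent compact sets were introduced by Moreira and Yoccoz [MY]. They also introduced the idea, which we keep, of combining many independent random perturbations with a union bound over a fine net.

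The only previous proof of Theorem 1 that I know is that of [MS]. It makes two perturbations. The first uses Gibbs measures and the transversality method of [SSU] to obtain $L^2$ projections on most stable leaves. After discarding recurrent leaves and pieces, and building "stackings" at two scales, it applies the argument of [MY].

Avila, Crovisier and Wilkinson [ACW, Theorem C] obtain blenders of any central dimension. They require an affine horseshoe with constant linear part whose entropy almost satisfies Pesin's formula, so their result does not contain Theorem 1. Biebler [B] treats local diffeomorphisms of the plane. Under an entropy condition, he obtains unstable sets of positive measure for prevalent perturbations.

The new ingredient here is the stopping argument of Section 4. It removes the first perturbation altogether, along with Gibbs measures, $L^2$ estimates, the selection of good leaves, the stackings, and the differentiability of the strong stable foliation. To my knowledge, Theorem 2 is new for $c\ge2$. Sections 2, 3 and 5 use standard techniques (a marker word, cones and bump functions), and we give the details.

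### The idea

Consider affine contractions of the line with ratio $\lambda$, each of which may be translated by about $r=e^{-O(m)}$, where $m$ is large. We seek an interval covered by its own images. We use a separate *layer* of $\nu$ maps at each position of a composition, where $\nu\lambda\ge e^{2\eta m}$ and $\eta>0$ is fixed.

Count the compositions of length $j$ whose inverses send a given point into a given target interval of length $r$. Let $S_j$ be the largest such count. If the outermost layer is translated at random, the count is a sum of independent terms bounded by $S_{j-1}$. It is therefore comparable to its mean everywhere, up to an error of order $m^2S_{j-1}$.

As long as all means are below $e^{\eta m}S_{j-1}$, the maximum grows by at most about $e^{\eta m}$ per layer. But the average count grows by $\nu\lambda\ge e^{2\eta m}$ per layer. So after boundedly many layers, some mean exceeds $e^{\eta m}S_{j-1}$. A mean is an average at scale $r$, and it hardly depends on the target. With slightly larger translations it is thus large throughout an interval $I$ of length $r$, with $I$ itself as the target. The count is then positive on all of $I$, so $I$ is covered by its images.

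## 2. Return branches

**Lemma 3.** *There are $\eta>0$, a point $p\in\Lambda$ and a neighbourhood $U$ of $p$ with the following property. For a sequence of integers $m\to\infty$, there are sets $A=A(m)\subset\Lambda$ of fixed points of $f^m$, and numbers $\lambda=\lambda(m)$, such that:*

1. *$\max_{a\in A}\operatorname{dist}(a,p)\to0$;*
2. *$f^i(a)\notin U$ for $a\in A$ and $0<i<m$;*
3. *$\lambda\le J_m(a)\le2\lambda$ for $a\in A$, and $|A|\lambda\ge e^{3\eta m}$.*

*Proof.* Refine the coding so that some periodic orbit avoids some symbol $o$. A *loop* is an admissible path from $o$ to $o$. For a loop $\omega$ with $n$ transitions put $J(\omega)=\min_{[\omega]}J_n$. Then $J(\omega\omega')\ge J(\omega)J(\omega')$.

Every word extends to a loop by adding boundedly many symbols, and $\log J_n$ oscillates by $o(n)$ on cylinders of length $n$. So (2) gives an $n_0$ for which the set $\Omega$ of loops of length $n_0$ satisfies $\sum_{\omega\in\Omega}J(\omega)>1$.

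Fix $b\in\Omega$, and fix a loop $*$ of length greater than $n_0$ that visits $o$ only at its ends. One obtains such a loop by winding many times around the periodic orbit that avoids $o$. Let $p$ have itinerary $\cdots bb\,{*}\,bb\cdots$, with $*$ starting at time $0$. Choose $U$ with $U\cap\Lambda=[*]$.

Consider the periodic points with period words
$$
*\;b^{\,n}\,\omega_1\cdots\omega_{n^2}\,b^{\,n},\qquad \omega_1,\dots,\omega_{n^2}\in\Omega,
$$
and let $m$ be the common length of these words. Property 1 holds as $n\to\infty$. Property 2 holds because $*$ is the only excursion from $o$ longer than $n_0$. The sum of $J_m$ over these points is at least $J(*)J(b)^{2n}(\sum_\Omega J)^{n^2}$. This exceeds $e^{4\eta m}$ for some $\eta>0$ and all large $n$. The values of $J_m$ lie in $O(m)$ dyadic intervals. Keeping the interval that contributes most to the sum gives property 3. ∎

From now on $\ell$ is fixed and $m$ is large in this sequence. Asymptotic notation refers to $m\to\infty$ and is uniform in all choices. Note that $|A|$ and $\lambda^{-1}$ are at most $e^{O(m)}$.

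### Charts

Write points of $\mathbb R^{\dim M}$ as $(z,x,y)$, with components of the dimensions of $E^{ss},E^c,E^u$. We use the maximum of the three Euclidean norms, and $\mathbb B_R$ denotes the closed ball of radius $R$ about $0$. We identify $t\in\mathbb R^c$ with $(0,t,0)$.

For $q\in\Lambda$, choose a linear map $I_q$ sending the three coordinate spaces isometrically onto the three bundles at $q$. Make this choice continuous near $p$. Take $\delta=\delta(m)\to0$ with $\delta\ge1/m$ and $\max_A\operatorname{dist}(a,p)=o(\delta)$. Put $\Psi_q=\exp_q\circ(\delta I_q)$, using the exponential map of any smooth metric.

Along the orbit of $a\in A$, use the charts
$$\Psi_p,\ \Psi_{f(a)},\ \dots,\ \Psi_{f^{m-1}(a)},\ \Psi_p .$$
In consecutive charts, $f$ is $o(1)$-close in $C^1(\mathbb B_5)$ to the block diagonal map $I_{f^{i+1}(a)}^{-1}\,Df\,I_{f^i(a)}$. Cut off the difference with a fixed bump function. This gives globally defined maps, called *steps*, which represent $f$ on $\mathbb B_4$ and have the form
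$$
\operatorname{diag}(Z,X,Y)+\psi,\qquad \|\psi\|_{C^1}\le\varepsilon=o(1). \tag{3}
$$
The blocks satisfy (1). Fix $\kappa\in(\kappa_0,1)$ and $C>2\max_\Lambda\|Df^{\pm1}\|$. For large $m$, every step is a $C$-bi-Lipschitz diffeomorphism.

Let $F_a$ be the composition of the $m$ steps along the orbit of $a$, and put
$$r=C^{-(\ell+1)m}.$$
A *letter* is a pair $\alpha=(a,t)$ with $a\in A$, $t\in\mathbb R^c$ and $|t|\le6r$. Put $G_\alpha=F_a+t$. We absorb $t$ into the last step, which still has the form (3). From now on a *word* is a nonempty string $w=\alpha_1\cdots\alpha_n$ of letters, and $G_w=G_{\alpha_n}\circ\dots\circ G_{\alpha_1}$. For the moment, the same $a$ may occur with different translations.

A step $(z,x,y)\mapsto(\bar z,\bar x,\bar y)$ satisfies $|(\bar z,\bar x)|\le\kappa_0|(z,x)|+\varepsilon$ and $|y|\le\kappa_0|\bar y|+\varepsilon$. This gives a trapping property.

> **(T)** Let $1\le R\le4$. If an orbit along the steps of a word starts with $|(z,x)|\le R$ and ends with $|y|\le R$, then it stays in $\mathbb B_R$. Moreover, it starts with $y=o(1)$ and ends with $(z,x)=o(1)$.

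## 3. Strong stable discs

### Cones

Let $G$ be a composition of $n$ steps. For two points $q,q'$, put $\Delta=q-q'$ and $\bar\Delta=Gq-Gq'$. Subscripts denote components. One step acts on differences by its linear part, with error at most $\varepsilon|\Delta|$. Hence, by (1),

* the cones $|\Delta_z|\le\frac12|\Delta_{xy}|$ and $|\Delta_{zx}|\le\frac12|\Delta_y|$ are forward invariant;
* the cones $|\Delta_{xy}|\le\frac12|\Delta_z|$ and $|\Delta_y|\le\frac12|\Delta_{zx}|$ are backward invariant.

We call these the $cu$-, $u$-, $ss$- and $s$-cones, in this order. Outside the $u$-cone, a step contracts $\Delta_{zx}$ by the factor $\kappa$ or better. Outside the $s$-cone, it expands $\Delta_y$ by at least $\kappa^{-1}$. Therefore
$$
|\bar\Delta_{zx}|\le\max\big(\tfrac12|\bar\Delta_y|,\ \kappa^n|\Delta_{zx}|\big),\qquad
|\Delta_y|\le\max\big(\tfrac12|\Delta_{zx}|,\ \kappa^n|\bar\Delta_y|\big). \tag{4}
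$$
Let $\sigma\ge C^{-n}$ be the product of the numbers $\|X^{-1}\|^{-1}-\varepsilon$ over the steps of $G$. Multiplying one-step estimates gives
$$
|\bar\Delta|\ge\sigma|\Delta|\ \text{ if $\Delta$ is in the $cu$-cone},\qquad
|\bar\Delta|\le\kappa^n\sigma|\Delta|\ \text{ if $\bar\Delta$ is in the $ss$-cone}. \tag{5}
$$

### Discs

A *disc* $D$ is the graph of a $C^1$, $\frac12$-Lipschitz map $\gamma=(\gamma_x,\gamma_y)$ over $\{|z|\le1\}$ with $|\gamma_y(0)|\le1$. Its *base point* is $(0,\gamma(0))$, and we put $x(D)=\gamma_x(0)$. The distance between discs is $d(D,D')=\sup|\gamma-\gamma'|$. Let $V$ be the disc with $\gamma=0$. If $D$ is a disc, then so is $D-t$ for every $t\in\mathbb R^c$.

The part of the preimage of a disc under a step that lies in $\{|z|\le1\}$ is again a disc. Indeed, for fixed $z$, the equation for $\zeta=(x,y)$ is
$$
\zeta=\operatorname{diag}(X,Y)^{-1}\big[\gamma(Zz+\psi_z(z,\zeta))-\psi_{xy}(z,\zeta)\big],
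$$
and the right side is a contraction in $\zeta$. The solution is $C^1$ by the implicit function theorem, and it is $\frac12$-Lipschitz by invariance of the $ss$-cone. At $z=0$ it has $|y|\le\kappa_0(1+2\varepsilon)\le1$.

So each word $w$ acts on discs by
$$wD=G_w^{-1}(D)\cap\{|z|\le1\}.$$
We have $(vw)D=v(wD)$ and $(a,t)D=(a,0)(D-t)$.

**Lemma 4.** *For large $m$, the following hold for all words $w$ and discs $D,D'$.*

**(a)** *If $|x(wD)|\le2$, then $|x(D)|\le1$.*

**(b)** *$d\big((a,t)D,(a,t')D'\big)\le2C^m\big(d(D,D')+|t-t'|\big)$.*

**(c)** *For each fixed $\beta>0$ there is $n(\beta)$, independent of $m$, such that if $|w|\ge n\ge n(\beta)$ and $|x(wD)-x(wD')|\le\kappa^{mn}$, then $d(wD,wD')\le e^{-\beta m}$.*

**(d)** *The map $t\mapsto x(w(D-t))$ is a diffeomorphism of $\mathbb R^c$. For $|w|$ bounded, its Jacobian has absolute value $\lambda^{-|w|}e^{o(m)}$.*

**(e)** *Put $T(w,D)=\{t\in\mathbb R^c:|x(w(D-t))|\le1\}$. If $t\in T(w,D)$ and $t'\in T(w,D')$, then $|t-t'|\le2d(D,D')+3\kappa^{m|w|}$.*

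*Proof.* (a) By (T), $G_w$ sends the base point of $wD$ to a point of $D$ with $(z,x)=o(1)$. So $x(D)=o(1)$.

(b) Take points with the same $z$ on the two pulled-back discs, and apply $F_a$. The images lie on $D-t$ and $D'-t'$, and their difference is in the $cu$-cone. Hence $|\bar\Delta|\le d(D,D')+|t-t'|+\frac12|\bar\Delta|$. Now use $|\Delta|\le C^m|\bar\Delta|$.

(c) Let $q,q'$ be the base points of $wD,wD'$. Every point of a disc has $|y|\le\frac32$, so the second inequality in (4) gives $|q-q'|\le3\kappa^{mn}$. Let $P\in wD$ and $P'\in wD'$ have the same $z$. Let $G$ be the map given by the first $i\le n$ letters of $w$. Since $GP$ and $Gq$ lie on one disc, (5) gives $|GP-Gq|\le\kappa^{mi}\sigma$. The same holds for $P',q'$. Thus
$$\sigma|P-P'|\le|GP-GP'|\le2\kappa^{mi}\sigma+3C^{mi}\kappa^{mn}.$$
It follows that $d(wD,wD')\le2\kappa^{mi}+3C^{2mi}\kappa^{mn}$. Choose first $i$ and then $n(\beta)$ large.

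(d) Follow the base point of $w(D-t)$ through the $n=m|w|$ steps. Let $x_0(t),\dots,x_n(t)$ be its successive $x$-coordinates. They are $C^1$ in $t$ by the implicit function theorem.

The difference of two such orbits starts with $\Delta_z=0$ and ends with $|\Delta_y|\le\frac12|\Delta_z|$. It therefore stays in both the $cu$-cone and the $s$-cone, so $|\Delta|=|\Delta_x|$ throughout. Using (3) and the final equation $x_n=\gamma_x(z_n)-t$, we get
$$
|\Delta x_{i+1}-X_i\,\Delta x_i|\le\varepsilon|\Delta x_i|,\qquad |\Delta x_n+\Delta t|\le\tfrac12|\Delta x_n|,
$$
where $X_i$ is the central block of the step. So each $x_i$ is a bi-Lipschitz $C^1$ map of $\mathbb R^c$. Its image is open and closed, so it is a diffeomorphism. Moreover, $Dx_{i+1}=(X_i+O(\varepsilon))Dx_i$, and $|\det Dx_n|$ is bounded away from $0$ and $\infty$. The product of the $|\det X_i|$ over a letter is $J_m(a)\in[\lambda,2\lambda]$. Finally, $(1+O(\varepsilon))^n=e^{o(m)}$.

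(e) Apply $G_w$ to the base points of $w(D-t)$ and $w(D'-t')$. Put $d=d(D,D')$ and $s=|\bar\Delta_{zx}|$. The images lie on $D-t$ and $D'-t'$, so $|\bar\Delta_y|\le d+\frac12s$ and $|t-t'|\le d+\frac32s$. The first inequality in (4) gives $s\le\max(\frac23d,\,2\kappa^{m|w|})$, and (e) follows. ∎

## 4. Choosing the translations

This section is the core of the proof. Once a translation $t_a$ is chosen for each $a\in A$, we call a word *chosen* if all its letters have the form $(a,t_a)$.

**Proposition 5.** *There are integers $k'\ge k\ge1$ such that the following holds for large $m$, with $\rho=\kappa^{mk}$. There exist translations $t_a$ with $|t_a|\le6r$, a chosen word $v$ of length $k$, and a point $\xi\in\mathbb R^c$ with $|\xi|\le1$, having this property:*

*Let $D=uE$, where $E$ is a disc and $u$ is a word of length $k'$ beginning with $v$. If $|x(D)-\xi|\le\rho$, then $|x(vwD)-\xi|<\rho$ for some chosen word $w$.*

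### Constants and counting functions

We fix three integers $k,L,k'$, in this order, all independent of $m$. By Lemma 4(c) and (e), we can fix $k$ so that for $|w|\ge k$:
$$
|x(wD)-x(wD')|\le\rho\ \Longrightarrow\ d(wD,wD')\le r, \tag{6}
$$
$$
d(D,D')\le r,\quad t\in T(w,D),\quad t'\in T(w,D')\ \Longrightarrow\ |t-t'|\le3r. \tag{7}
$$
Next fix $L>k$ so that
$$
e^{\eta mL}\ge e^m\,|A|^k\lambda^{-k}\rho^{-2c}. \tag{8}
$$
This is possible because the right side is $e^{O(m)}$ and does not involve $L$. Take disjoint *layers* $A_1,\dots,A_{L+k}\subset A$, each of size $\nu=\lfloor|A|/(L+k)\rfloor$. For large $m$ we have $\nu\lambda\ge e^{2\eta m}$.

A *target* is a pair $(v,\xi)$, where $v$ is any word of length $k$ and $|\xi|\le1$. Suppose that translations have been chosen on $A_1,\dots,A_j$, where $j\le L$. Let $\mathcal W_j$ be the set of words $(a_1,t_{a_1})\cdots(a_j,t_{a_j})$ with $a_i\in A_i$. With $\chi(x)=\max(0,1-|x|/\rho)$, define
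$$
N_j(D;v,\xi)=\sum_{w\in\mathcal W_j}\chi\big(x(vwD)-\xi\big).
$$
By Lemma 4(a), this vanishes if $|x(D)|>1$. By Lemma 4(b), it is $e^{O(m)}$-Lipschitz in $D$, in $\xi$ and in the translations occurring in $v$, whatever the $t_a$ are. Fix $\beta$ so that moving each of these data by at most $3e^{-\beta m}$ changes $N_j$ by at most $1$. Put $k'=\max(k,n(\beta))$.

Let $\mathcal D_j$ be the set of discs $uE$, where $E$ is any disc and $u$ is a word of length $k'$ whose first $k$ letters come from $A_{j+1},\dots,A_{j+k}$, in this order. The remaining letters of $u$ are arbitrary, and so are all the translations in $u$. In particular, $\mathcal D_j$ and the set of targets do not depend on the $t_a$. Note that
$$
(a,t)\,\mathcal D_j\subset\mathcal D_{j-1}\qquad\text{for } a\in A_j. \tag{9}
$$
Finally, put
$$S_j=1+\sup\{N_j(D;v,\xi): D\in\mathcal D_j,\ (v,\xi)\text{ a target}\}.$$

### Adding one random layer

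Let $k<j\le L$, and fix the translations on $A_1,\dots,A_{j-1}$. For $R\in\{3r,6r\}$, let $\mathbb E_R$ denote expectation when the $t_a$, $a\in A_j$, are independent and uniform in the ball $B_R=\{t\in\mathbb R^c:|t|\le R\}$.

**Lemma 6.** *There is a choice of $t_a\in B_R$, $a\in A_j$, such that for all $D\in\mathcal D_j$ and all targets,*
$$
\tfrac12\,\mathbb E_RN_j-2m^2S_{j-1}\ \le\ N_j\ \le\ 2\,\mathbb E_RN_j+2m^2S_{j-1}.
$$

*Proof.* Write $S=S_{j-1}$. For fixed $(D,v,\xi)$,
$$N_j(D;v,\xi)=\sum_{a\in A_j}N_{j-1}\big((a,t_a)D;v,\xi\big)$$
is a sum of independent variables, which lie in $[0,S]$ by (9). On $[0,1]$ we have $e^s\le1+2s$ and $e^{-s}\le1-s/2$. Hence
$$\mathbb E_Re^{N_j/S}\le e^{2\mathbb E_RN_j/S},\qquad \mathbb E_Re^{-N_j/S}\le e^{-\mathbb E_RN_j/(2S)}.$$
By Markov's inequality, the required bounds hold at $(D,v,\xi)$, even with $m^2S$ in place of $2m^2S$, outside an event of probability at most $2e^{-m^2}$.

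It remains to reduce to $e^{O(m)}$ triples. We need only consider discs $D=uE\in\mathcal D_j$ with $|x(D)|\le1$. By Lemma 4(d), there is $s\in\mathbb R^c$ with $x(u(V-s))=x(D)$. Then $|s|\le1$ by (a), and $d(D,u(V-s))\le e^{-\beta m}$ by (c).

The data $(u,s,v,\xi)$ consist of boundedly many elements of $A$ and boundedly many vectors in the unit ball. Group the triples according to these elements of $A$, and according to the cells of a grid of mesh $e^{-O(m)}$ that contain these vectors. This gives $e^{O(m)}$ classes, independent of the $t_a$. For a fine enough grid, (b) and the choice of $\beta$ show that $N_j$ varies by at most $1$ on each class. So does $\mathbb E_RN_j$.

Apply the probability bound to one representative of each class. Since $e^{O(m)}e^{-m^2}\to0$ and $m^2S\ge3$, the lemma follows. ∎

We now estimate the mean. Let $\mathcal W_j^0$ be the set of the $\nu^j$ words $w'(a,0)$ with $w'\in\mathcal W_{j-1}$ and $a\in A_j$. Then
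$$
\mathbb E_RN_j(D;v,\xi)=\sum_{w\in\mathcal W_j^0}\frac1{\operatorname{vol}B_R}\int_{B_R}\chi\big(x(vw(D-t))-\xi\big)\,dt .
$$
By Lemma 4(a), the integrand vanishes outside $T(w,D)$. By Lemma 4(d), its integral over all of $\mathbb R^c$ is $\rho^c\lambda^{j+k}e^{o(m)}$. Put $\mu_j=\lambda^{j+k}(\rho/r)^c$. We obtain, **for every target**,
$$
\mathbb E_RN_j(D;v,\xi)\le e^{o(m)}\mu_j\cdot\#\{w\in\mathcal W_j^0:T(w,D)\cap B_R\ne\emptyset\}, \tag{10}
$$
$$
\mathbb E_RN_j(D;v,\xi)\ge e^{-o(m)}\mu_j\cdot\#\{w\in\mathcal W_j^0:T(w,D)\subset B_R\}. \tag{11}
$$
Say that $w\in\mathcal W_j^0$ is *near* $D$ if $T(w,D)$ meets $B_{3r}$. Let $Q_j$ be the largest number of words near a single disc of $\mathcal D_j$. Both $Q_j$ and $S_{j-1}$ depend only on the translations on $A_1,\dots,A_{j-1}$.

### Proof of Proposition 5

**Step 1: keep the multiplicities small.** Put $t_a=0$ on the first $k$ layers, so that $S_k\le2|A|^k$. For $j=k+1,\dots,L$ in turn, choose the translations on $A_j$ by Lemma 6 with $R=3r$. By (10),
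$$
S_j\le e^{o(m)}\,(Q_j\mu_j+S_{j-1}). \tag{12}
$$

**Step 2: stop when the mean dominates.** We claim that some $j$ with $k<j\le L$ satisfies
$$
Q_j\mu_j\ge e^{\eta m}S_{j-1}. \tag{13}
$$
If not, then (12) gives by induction
$$Q_L\mu_L\le e^{\eta mL+o(m)}|A|^k. \tag{14}$$

To bound $Q_L$ from below, fix one word $u$ as in the definition of $\mathcal D_L$. For each $w\in\mathcal W_L^0$, Lemma 4(d) gives a disc $D_w=u(V-s_w)\in\mathcal D_L$ with $x(wD_w)=0$. Thus $0\in T(w,D_w)$, and $|x(D_w)|\le1$ by Lemma 4(a).

Cover the unit ball of $\mathbb R^c$ by $O(\rho^{-c})$ sets of diameter at most $\rho$. One of them contains $x(D_w)$ for at least $\mathrm{const}\cdot\rho^c\nu^L$ words $w$. By (6), the corresponding discs are within $r$ of each other. By (7), all these words are near any one of these discs. Since $r\le1$ and $\nu\lambda\ge e^{2\eta m}$, we get
$$Q_L\mu_L\ge\mathrm{const}\cdot\rho^{2c}\lambda^ke^{2\eta mL}.$$
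By (8), this contradicts (14) for large $m$. The claim is proved.

**Step 3: choose layer $j$ again.** Fix $j$ satisfying (13). Keep the translations on $A_1,\dots,A_{j-1}$ and discard the later ones. Let $D_*=u_*E_*\in\mathcal D_j$ be a disc with $Q_j$ words near it. Let $v$ consist of the first $k$ letters of $u_*$, and put $\xi=x(D_*)$. Some word is near $D_*$, so Lemma 4(a) gives $|\xi|\le1$. Thus $(v,\xi)$ is a target.

Let $D$ be any disc as in the proposition. Then $D\in\mathcal D_j$. Both $D$ and $D_*$ are pull-backs of discs by $v$, so (6) gives $d(D,D_*)\le r$. By (7), every word $w$ near $D_*$ has $T(w,D)\subset B_{6r}$. Now (11) and (13) give
$$\mathbb E_{6r}N_j(D;v,\xi)\ge e^{\eta m-o(m)}S_{j-1}>4m^2S_{j-1}.$$

Choose the translations on $A_j$ by Lemma 6 with $R=6r$. Then $N_j(D;v,\xi)>0$ for all these discs simultaneously. In other words, each of them satisfies $|x(vwD)-\xi|<\rho$ for some $w\in\mathcal W_j$.

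The letters of $v$ come from the distinct, unused layers $A_{j+1},\dots,A_{j+k}$. Give these $k$ elements of $A$ the translations they have in $v$, and put $t_a=0$ for all remaining $a$. Then $v$ and all words of $\mathcal W_j$ are chosen. ∎

## 5. Proof of Theorem 2

Take $(t_a)$, $v$ and $\xi$ from Proposition 5. We identify points near $p$ with their coordinates in the chart $\Psi_p$.

### The perturbation

Put $O_a(R)=\mathbb B_R\cap F_a(\mathbb B_R)$. By (T), a point of $O_a(4)$ is the endpoint of an $f$-orbit of length $m$ that stays $O(\delta)$-close to the orbit of $a$. By expansivity, two distinct fixed points of $f^m$ cannot stay $O(\delta)$-close for a whole period. So the sets $O_a(4)$ are pairwise disjoint.

The $C^{-m}$-neighbourhood of $O_a(3)$ lies in $O_a(4)$. Mollifying an indicator function therefore gives a $C^\infty$ function $\phi_a$ that equals $1$ on $O_a(3)$, is supported in $O_a(4)$, and has $C^\ell$ norm $O(C^{\ell m})$. Define
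$$h(q)=q+\sum_{a\in A}\phi_a(q)\,t_a$$
in the chart, and let $h$ be the identity elsewhere. The supports are disjoint and the chart has scale $\delta\ge1/m$. So the $C^\ell$ distance from $h$ to the identity on $M$ is
$$O(r\,C^{\ell m}m^\ell)=O(m^\ell C^{-m})\longrightarrow0 .$$
In particular, $h$ is a diffeomorphism for large $m$. Its support shrinks to $p$. Put $g=h\circ f$.

By Lemma 3(2), an orbit that follows $a$ within $O(\delta)$ avoids the support of $h$ at times $0<i<m$. Also, if $q$ and $F_a(q)+t_a$ lie in $\mathbb B_2$, then $F_a(q)\in O_a(3)$, where $h$ is the translation by $t_a$. This proves the following.

> **(R)** An orbit along a chosen word that stays in $\mathbb B_2$ represents a true $g$-orbit. This orbit stays $O(\delta)$-close to $\Lambda$, and so it follows an admissible sequence of boxes.

### The compact set

Let $\Gamma=W\cap\{z=0,\ |x|<2,\ |y|<2\}$, where $W$ refers to $g$. As $m\to\infty$, we have $g\to f$ in $C^1$, and the chart shrinks to the point $p$, which is interior to its box. By continuity of plaques, the plaque through any point of $W\cap\mathbb B_2$ crosses the chart as a graph over $z$ with slope $o(1)$. The map $\Pi|_\Gamma$ is a holonomy between transversals, so it is a homeomorphism onto an open subset of $H$.

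Let $\mathcal U$ be the finite set of chosen words of length $k'$ that begin with $v$. Writing $x(q),y(q)$ for the coordinates of a point $q$, define
$$
K_0=\big\{q\in\Gamma:\ |x(q)-\xi|\le\rho,\ \text{ and }\ |y(G_uq)|\le\tfrac12\text{ for some }u\in\mathcal U\big\},
$$
and put $K=\Pi(K_0)$. By (T), points of $K_0$ have $y=o(1)$. They also have $|x|\le1+\rho<2$. So $K_0$ and $K$ are compact. If a point of $K_0$ satisfies both defining inequalities strictly, then $\Pi$ sends it into the interior of $K$.

### The set is nonempty

Fix $u\in\mathcal U$. For each $i\ge1$, Lemma 4(d) gives a disc $u^i(V-s_i)$ whose base point $q_i$ has $x(q_i)=\xi$. By (T), the orbit of $q_i$ along $u^i$ stays in $\mathbb B_1$. Let $q$ be a limit point of the $q_i$. Its orbit along $uuu\cdots$ stays in $\mathbb B_1$ forever. So $q\in\Gamma$ by (R), and $y(G_uq)=o(1)$ by (T). Hence $q\in K_0$.

### The set is recurrent

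Let $q\in K_0$, with corresponding word $u\in\mathcal U$. By (T) and (R), the point $G_uq=g^{mk'}(q)$ belongs to $W$. It has $(z,x)=o(1)$ and $|y|\le\frac12$, so it lies on a disc $E$ contained in its plaque.

The disc $D=uE$ has base point $q$. Proposition 5 gives a chosen word $w$ such that the base point $q'$ of $vwD=vwuE$ satisfies
$$|x(q')-\xi|<\rho .$$

The point $q'$ and all points of $D$ have $|(z,x)|\le2$, and all points of $E$ have $|y|\le2$. By (T) and (R), the orbit of $q'$ along $vwu$ and the orbits of points of $D$ along $u$ are $g$-orbits. They follow admissible sequences of boxes and end in $E\subset W$. Consequently:

* $D$ is a connected subset of $W$ and of the strong stable manifold of $q$, so it lies in the plaque of $q$;
* $q'\in\Gamma$, and $g^n(q')\in D$ for $n=m|vw|$.

Let $u'$ consist of the first $k'$ letters of $vwu$. Then $u'\in\mathcal U$. Applying (T) to the remaining letters gives $y(G_{u'}q')=o(1)$. So $q'$ satisfies both inequalities in the definition of $K_0$ strictly. We have shown that
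$$\Pi(q')\in\operatorname{int}K,\qquad (\Pi\circ g^n)(\Pi(q'))=\Pi(g^nq')=\Pi(q).$$

Finally, $q'$ is interior to its local stable manifold. Hence $\Pi(q)$ is interior, within its stable leaf, to the range of this branch of $\Pi\circ g^n$. The corresponding renormalization operator is therefore defined at $\Pi(q)$, and sends it to $\Pi(q')\in\operatorname{int}K$.

Thus $K$ is a nonempty recurrent compact set for $g$. This proves Theorem 2, and with it Theorem 1. ∎
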